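\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\Aut{{\rm Aut}}
\def\End{{\rm End}}
\def\GL{{\rm GL}}
\def\PGL{{\rm PGL}}
\def\Ram{{\rm Ram}}
\def\supp{{\rm supp}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cG{{\mathcal G}}
\def\cU{{\mathcal U}}
\newcommand{\ie}{{\it i.e.\/}\ }
\newcommand{\cf}{{\it cf.\/}\ }
\newcommand{\opcit}{{\it op.cit.\/}\ }

\title{Singer groups over algebraically closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the projective space $\P^n(k)$, $n\geq 2$, over an algebraically closed field $k$ has a Singer group, \ie a sharply point-transitive group of collineations, if and only if $k$ is not algebraic over its prime field. In particular the complex projective plane has one. The same criterion holds for every flag variety, and the group can be taken to be free. When $k$ has countably infinite transcendence degree, the free group on two generators is a Singer group of $\P^n(k)$. We also show that every infinite field has an elementary extension with Singer groups in all dimensions. These results answer the question of K.~Thas on the existence of algebraically closed or real closed fields which are virtually Singer.
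\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper determines the algebraically closed fields whose projective spaces admit a Singer group. A group acts {\em freely} on a set if no element other than the identity has a fixed point, and {\em regularly} if it acts freely and transitively. A {\em Singer group} of $\P^n(K)$ is a group of collineations acting regularly on the points. It turns the space into a group whose left translations preserve collinearity.

The basic example goes back to J.~Singer \cite{Singer}: if $L$ is a field extension of $K$ of degree $n+1$, then $L^\times/K^\times$ is a Singer group of $\P^n(K)$. H.~Karzel \cite{Karzel} proved that for $n\geq 2$ all commutative Singer groups of $\P^n(K)$ arise in this way, and that they are finitely generated only when $K$ is finite. M.~Hall \cite{Hall} and D.~Hughes \cite{Hughes} showed that the infinite cyclic group and the free groups of finite rank are Singer groups of suitable projective planes. In their constructions the plane is built together with the action and cannot be prescribed.

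Over an algebraically closed or a real closed field, Singer's construction gives nothing for $n\geq 2$. These fields were studied by K.~Thas \cite{Thas}. He proved that $\P^n(\overline{\F}_p)$ has no Singer group, that $\P^n(\R)$ has none for $n$ even, and that a Singer group of $\P^n(\overline\Q)$ could not be finitely generated. He calls a field $K$ {\em Singer} if $\P^2(K)$ has a Singer group, and {\em virtually Singer} if some group of collineations acts freely on $\P^2(K)$ with finitely many orbits. In \opcit \S 10, he asks\vspace{.05in}

$(1)$~whether a real closed or algebraically closed field can be virtually Singer,\vspace{.05in}

$(2)$~whether such a field can be virtually Singer without being Singer.\vspace{.05in}

To our knowledge, the existence of a Singer group was undecided even for $\P^2(\C)$. Our main result (Theorem \ref{main}) gives, for $k$ algebraically closed and $n\geq 2$,
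\begin{equation}\label{intro}
\P^n(k)\ \text{has a Singer group}\quad\Longleftrightarrow\quad k\ \text{is not algebraic over its prime field.}
\end{equation}
In the excluded cases a group acting freely has at most two elements. Thus, for algebraically closed fields, the answer to $(1)$ is positive and the answer to $(2)$ is negative. We prove \eqref{intro} for all flag varieties $G/P$. It follows for instance that $\P^2(\C)$ also has a collineation group which is regular on incident point-line pairs.\vspace{.05in}

Since every matrix over $k$ has an eigenvector, a Singer group must embed in $\Aut(k)$. The fixed points of its elements are then the solutions of difference equations, and one has to show that none of these equations can be solved in $k$. In \S\ref{sectext} we adjoin generators one at a time, each new generator involving a parameter $\theta$. We use a field automorphism $\tau$ which moves $\theta$, and almost all of whose conjugates fix any given element. A fixed point of a word in the generators is fixed by remote conjugates of $\tau$ on both sides of the axis of that word. Comparing the two sides shows that it is fixed by a regular unipotent element, and this determines the point. The argument is a group theoretic form of the familiar device of following the singularities of a solution of a difference equation along an orbit.

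In \S\ref{sectclosed} we find $\tau$ in an inertia group. M\"obius transformations suffice except for the algebraic closure of $\F_p(t)$, where we use the isogenies of a supersingular elliptic curve. In \S\ref{sectelem} we apply the same criterion to the models of A.~Ehrenfeucht and A.~Mostowski \cite{EM} and prove that every infinite field has an elementary extension with Singer groups in all dimensions (Theorem \ref{elem}). This answers $(1)$ positively for real closed fields as well. We do not settle $(2)$ for real closed fields.\vspace{.05in}

The last section concerns finite generation. We show (Theorem \ref{fg}) that if $k$ has countably infinite transcendence degree, then every countable non-abelian free group is a Singer group of $\P^n(k)$. Hence commutativity cannot be dropped from Karzel's finiteness theorem, and in Hughes' theorem on free groups of rank at least two the plane can be chosen Pappian.

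\section{Semilinear transformations of flag varieties}\label{sectflag}

In this section we fix the notation and treat the algebraic closures of the prime fields.\vspace{.05in}

Let $G$ be a split connected semisimple group of adjoint type over a prime field. Let $B$ be a Borel subgroup containing a split maximal torus, $U$ its unipotent radical and $x_\alpha:{\mathbb G}_a\to U$ the root homomorphisms attached to the simple roots $\alpha\in\Delta$. Let $P\supset B$ be a proper parabolic subgroup. We call $X=G/P$ a {\em flag variety} and denote its base point by $o$. For any field $K$ of the given characteristic, $G(K)$ is transitive on $X(K)$ (\cf \cite{Borel}, \S 20). The group
$$
\Gamma(K)=G(K)\rtimes\Aut(K),\qquad \sigma a\sigma^{-1}=\sigma(a),
$$
acts on $X(K)$ by $(a\sigma)x=a\,\sigma(x)$. We let $\pi:\Gamma(K)\to\Aut(K)$ be the projection.

We fix, over the prime field, an affine embedding of $G$ and a projective embedding of $X$. Points of $G$ and $X$ then have finitely many {\em coordinates}, the first non-zero homogeneous coordinate being normalized to $1$.

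\begin{example}{\rm For $G=\PGL_{n+1}$ and $P$ the stabilizer of a point one gets $X=\P^n$. By the fundamental theorem of projective geometry, $\Gamma(K)$ is then the full collineation group of $\P^n(K)$ if $n\geq 2$.}
\end{example}

We choose an order on $\Delta$ and set $u(\theta)=\prod_{\alpha\in\Delta}x_\alpha(\theta)$.

\begin{lem}\label{unip} Let $\Omega$ be an algebraically closed field.\vspace{.05in}

$(1)$~Every element of $G(\Omega)$ has a fixed point in $X(\Omega)$.\vspace{.05in}

$(2)$~If $\theta\neq\theta'$ in $\Omega$, the only fixed point of $u(\theta)u(\theta')^{-1}$ in $X(\Omega)$ is $o$.
\end{lem}

\proof Every element of a connected linear algebraic group lies in a Borel subgroup (\cite{Borel}, 11.10). This gives $(1)$.

The coordinates along the simple roots define a homomorphism $U\to{\mathbb G}_a^\Delta$. Those of $u(\theta)u(\theta')^{-1}$ are therefore all equal to $\theta-\theta'$. By a result of R.~Steinberg (\cite{Steinberg}, \S 3), an element of $U$ with no vanishing simple root coordinate lies in no Borel subgroup other than $B$. If our element fixes $ao$, it lies in a Borel subgroup of $aPa^{-1}$, so that $B\subset aPa^{-1}$. Conjugate parabolic subgroups containing $B$ are equal, and $P$ is its own normalizer. Thus $ao=o$. \endproof

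For $\P^n(\overline\F_p)$, the non-existence of Singer groups which follows from the next statement is due to Thas (\cite{Thas}, \S 9). So is the use of the Artin--Schreier theorem in this context.

\begin{prop}\label{negative} Let $k$ be the algebraic closure of a prime field. A subgroup $S\subset\Gamma(k)$ which acts freely on $X(k)$ has at most two elements.
\end{prop}

\proof By Lemma \ref{unip} $(1)$, $\pi$ is injective on $S$. Let $g=a\sigma\in S$, and choose a Galois extension $F$ of the prime field, of finite degree $r$, with $a\in G(F)$. Then $g^r=b\sigma^r$ with $b\in G(F)$, and $\sigma^r$ commutes with $b$. The element $b$ fixes a point $x$, which is rational over a Galois extension of the prime field of some finite degree $s$. Hence $g^{rs}=b^s\sigma^{rs}$ fixes $x$, and $g^{rs}=1$.

By the Artin--Schreier theorem, finite subgroups of $\Aut(k)$ have order at most two. Thus $g^2=1$ for all $g\in S$. Any finite subset of $S$ then generates a finite group, and $|S|\leq 2$. \endproof

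\section{Extension of free actions}\label{sectext}

In this section we show how to join two orbits of a free action while keeping the action free, and we deduce a criterion for the existence of regular subgroups. Throughout, $\Omega$ is an algebraically closed field.

\begin{defn}\label{isol} Let $H$ be a subgroup of $\Aut(\Omega)$ and $Y$ a subset of $\Omega$. An isolating pair for $(H,Y)$ is a pair $(\theta,\tau)\in\Omega\times\Aut(\Omega)$ such that\vspace{.05in}

$(a)$~$\tau(hy)=hy$ for all $h\in H$ and $y\in Y$,\vspace{.05in}

$(b)$~$\tau(\theta)\neq\theta$, and $\tau(h\theta)=h\theta$ for all $h\in H\setminus\{1\}$,\vspace{.05in}

$(c)$~for each $y\in\Omega$, one has $\tau(hy)=hy$ for all but finitely many $h\in H$.
\end{defn}

\begin{prop}\label{extend} Let $H\subset\Aut(\Omega)$ be a free group with a basis consisting of a family $(\sigma_i)_{i\in I}$ and one more element $\sigma$. Let $a_i$ $(i\in I)$ and $c$ be elements of $G(\Omega)$ with coordinates in $Y\subset\Omega$, and let $(\theta,\tau)$ be an isolating pair for $(H,Y)$. Assume that the group $S$ generated by the $s_i=a_i\sigma_i$ acts freely on $X(\Omega)$ and that $q=co$ is not in the orbit $So$. Then
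$$
g=c\,u(\theta)\,\sigma
$$
maps $o$ to $q$, and the group $S'$ generated by $S$ and $g$ acts freely on $X(\Omega)$.
\end{prop}

\proof Both $\sigma$ and $u(\theta)$ fix $o$, so $go=q$. Since $\pi$ maps the $s_i$ and $g$ to a basis of $H$, the group $S'$ is free on these elements and $\pi:S'\to H$ is an isomorphism. We write elements of $S'$ as reduced words; a word {\em ends} in its rightmost letter. For $w\in S'$ set
$$
\tau_w=\pi(w)\,\tau\,\pi(w)^{-1}\in\Aut(\Omega)\subset\Gamma(\Omega).
$$
By $(a)$, $\tau_w$ commutes with $c$ and the $a_i$. By $(b)$, it commutes with $u(\theta)$ if $w\neq 1$. By $(c)$, any given point of $X(\Omega)$ is fixed by $\tau_w$ for all but finitely many $w$.

The first two properties give $s_i\tau_ws_i^{-1}=\tau_{s_iw}$ for all $w$, and $g\tau_wg^{-1}=\tau_{gw}$ for $w\neq g^{-1}$. Hence, for any letter $l\in\{s_i^{\pm1},g^{\pm1}\}$,
\begin{equation}\label{letter}
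l\,\tau_w\,l^{-1}=\tau_{lw}\qquad\text{unless}\quad (l,w)=(g,g^{-1})\ \text{or}\ (g^{-1},1).
\end{equation}
In the first exceptional case one finds
\begin{equation}\label{defect}
g\,\tau_{g^{-1}}\,g^{-1}=d\,\tau,\qquad d=c\,u(\theta)\,u(\tau\theta)^{-1}c^{-1}.
\end{equation}
By Lemma \ref{unip}, $q$ is the only fixed point of $d$. Applying \eqref{letter} to the letters of a reduced word $z$, from right to left, one obtains
\begin{align}
z\,\tau\,z^{-1}&=\tau_z&&\text{if $z$ does not end in $g^{-1}$},\label{right}\\
z\,\tau_{g^{-1}}\,z^{-1}&=\tau_{zg^{-1}}&&\text{if $z$ does not end in $g$}.\label{left}
\end{align}

We claim that if $w$ is cyclically reduced and fixes $x\in X(\Omega)$, then
\begin{equation}\label{claim}
w\ \text{ends in}\ g\ \Longrightarrow\ x=o,\qquad\quad w\ \text{ends in}\ g^{-1}\ \Longrightarrow\ x=q.
\end{equation}
Assume that $w$ ends in $g$. Choose $m\geq 1$ so large that $\tau_{w^mg^{-1}}$ and $\tau_{w^{-m}g^{-1}}$ both fix $x$. The reduced word for $w^mg^{-1}$ does not end in $g^{-1}$. Thus, by \eqref{right}, $\tau$ fixes $gw^{-m}x=gx$. The word $w^{-m}$ does not end in $g$, because $w$ is cyclically reduced. Thus, by \eqref{left}, $\tau_{g^{-1}}$ fixes $w^mx=x$, and by \eqref{defect} $d\tau$ fixes $gx$. It follows that $d$ fixes $gx$, whence $gx=q$ and $x=o$. If instead $w$ ends in $g^{-1}$, then $g^{-1}w^{-1}g$ is cyclically reduced, ends in $g$ and fixes $g^{-1}x$. Thus $g^{-1}x=o$ and $x=q$. This proves \eqref{claim}.

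Suppose now that some $w\neq 1$ in $S'$ has a fixed point. After conjugation we may take $w$ cyclically reduced. It involves $g$ or $g^{-1}$, since $S$ acts freely. Inverting, permuting cyclically and squaring if necessary, we may assume that, as a reduced word,
$$
w=w'g^{\epsilon}sg,\qquad \epsilon=\pm1,\quad s\in S.
$$
By \eqref{claim} its fixed point is $o$. The cyclic permutation $sgw'g^\epsilon$ then fixes $sgo=sq$, and we apply \eqref{claim} again. If $\epsilon=1$ we get $sq=o$, which contradicts $q\notin So$. If $\epsilon=-1$ we get $sq=q$, so that $s=1$ and $w$ is not reduced. \endproof

\begin{thm}\label{criterion} Let $K\subset\Omega$ be a subfield of infinite cardinality $\kappa$. Let $(\sigma_\alpha)_{\alpha<\kappa}$ be a basis of a free subgroup of $\Aut(\Omega)$, with $\sigma_\alpha(K)=K$ for all $\alpha$. Assume that $(H,Y)$ has an isolating pair $(\theta,\tau)$ with $\theta\in K$, whenever $H$ is generated by fewer than $\kappa$ of the $\sigma_\alpha$ and $Y\subset K$ has cardinality less than $\kappa$. Then $\Gamma(K)$ contains a free group acting regularly on $X(K)$.
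\end{thm}

\proof Write $X(K)=\{c_\alpha o\mid\alpha<\kappa\}$ with $c_\alpha\in G(K)$. We construct an increasing chain of groups $S_\alpha$, $\alpha\leq\kappa$, acting freely on $X(\Omega)$. Each $S_\alpha$ will be generated by elements $a_\beta\sigma_\beta$ with $a_\beta\in G(K)$, at most one for each $\beta<\alpha$.

We start from $S_0=\{1\}$ and take unions at limit ordinals. If $c_\alpha o\in S_\alpha o$, we let $S_{\alpha+1}=S_\alpha$. Otherwise, let $H$ be generated by $\pi(S_\alpha)$ and $\sigma_\alpha$, and let $Y$ be the set of coordinates of $c_\alpha$ and of the $a_\beta$ chosen so far. This set is a union of fewer than $\kappa$ finite sets, so $|Y|<\kappa$. We take an isolating pair $(\theta,\tau)$ with $\theta\in K$ and adjoin $c_\alpha u(\theta)\sigma_\alpha$ to $S_\alpha$. By Proposition \ref{extend} the resulting group $S_{\alpha+1}$ acts freely, and $c_\alpha o\in S_{\alpha+1}o$.

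The group $S_\kappa$ is free, preserves $X(K)$ and acts regularly on it. In particular its restriction to $K$ embeds it in $\Gamma(K)$. \endproof

\section{Algebraically closed fields}\label{sectclosed}

We now verify the hypothesis of Theorem \ref{criterion} for $K=\Omega=k$, where $k$ is algebraically closed and not algebraic over its prime field. We fix an algebraically closed subfield $k_0$ over which $k$ has transcendence degree one. Both fields have the same cardinality $\kappa$. For the valuation theory used below we refer to \cite{EP}, Chapters 3 and 5.

\subsection{Inertia groups and isolating pairs}

Let $C$ be a connected smooth projective curve over $k_0$. A point $\xi\in C(k)\setminus C(k_0)$ identifies $k_0(C)$ with a subfield $k_0(\xi)$, of which $k$ is an algebraic closure. For $y\in k$, let $\Ram_\xi(y)\subset C(k_0)$ be the finite set of points over which the maximal separable subextension of $k_0(\xi,y)/k_0(\xi)$ is ramified. By transport of structure,
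\begin{equation}\label{transport}
\Ram_{h\xi}(hy)=\Ram_\xi(y)\qquad\text{for all}\ h\in\Aut(k/k_0).
\end{equation}
Let $v$ be a non-trivial valuation of $k$ which is trivial on $k_0$. Its residue field is $k_0$, so it defines a reduction map $\rho:C(k)\to C(k_0)$. The restriction of $v$ to $k_0(\xi)$ is the place attached to $\rho(\xi)$.

\begin{lem}\label{inertia} Let $H\subset\Aut(k/k_0)$ be a subgroup and let $Y\subset k$. Set $z_h=\rho(h\xi)$ for $h\in H$. Let $F\subset k$ be a subfield containing all the $k_0(h\xi)$, let $f\in k_0(C)^\times$, and let $r$ be a prime different from the characteristic. Assume that\vspace{.05in}

$(1)$~the map $h\mapsto z_h$ has finite fibers,\vspace{.05in}

$(2)$~$z_h\notin\Ram_\xi(y)$ for all $h\in H$ and $y\in Y$,\vspace{.05in}

$(3)$~for $h\neq 1$, $z_h$ is neither a zero nor a pole of $f$,\vspace{.05in}

$(4)$~$v(f(\xi))$ is not divisible by $r$ in $v(F^\times)$.\vspace{.05in}

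Then $(H,Y)$ has an isolating pair.
\end{lem}

\proof Let $\theta$ be an $r$-th root of $f(\xi)$. By $(4)$, $F(\theta)/F$ is cyclic of degree $r$ and totally ramified at $v$. A generator of its Galois group thus preserves the restriction of $v$. The extensions of this restriction to $k$ are conjugate under $\Aut(k/F(\theta))$. Hence there is $\tau\in\Aut(k/F)$ which preserves $v$ and moves $\theta$.

For each $h\in H$, $\tau$ fixes $k_0(h\xi)$ pointwise and acts trivially on the residue field. It therefore belongs to the inertia group of $v$ over $k_0(h\xi)$, and is the identity on any finite separable extension of this field which is unramified over $z_h$. It is then also the identity on purely inseparable extensions of such a field. By \eqref{transport} we obtain, for all $y\in k$,
$$
z_h\notin\Ram_\xi(y)\ \Longrightarrow\ \tau(hy)=hy.
$$
Conditions $(a)$ and $(c)$ of Definition \ref{isol} now follow from $(2)$ and $(1)$. Condition $(b)$ follows from $(3)$, since $\Ram_\xi(\theta)$ consists of zeros and poles of $f$. \endproof

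\subsection{M\"obius transformations}

\begin{prop}\label{mobius} If $k_0$ is not algebraic over a finite field, then $K=\Omega=k$ satisfies the hypothesis of Theorem \ref{criterion}.
\end{prop}

\proof The field $k_0$ contains $\Q$ or a rational function field $\F_p(s)$. It is classical that $\PGL_2$ of these fields contains a free group of rank two, hence one of rank $\aleph_0$. If $\kappa$ is uncountable, then $k_0$ has transcendence degree $\kappa$, and $\kappa$ matrices with algebraically independent entries generate a free group, as one sees by specialization. In all cases $\PGL_2(k_0)$ contains a basis $(\gamma_\alpha)_{\alpha<\kappa}$ of a free group.

Take $C=\P^1$, $\xi\in k\setminus k_0$ and $F=k_0(\xi)$. Choose $\sigma_\alpha\in\Aut(k/k_0)$ with $\sigma_\alpha\xi=\gamma_\alpha^{-1}(\xi)$. Any element $h$ of the group generated by the $\sigma_\alpha$ satisfies $h\xi=\gamma_h^{-1}(\xi)$ for a unique $\gamma_h\in\PGL_2(k_0)$. The map $h\mapsto\gamma_h$ is a homomorphism sending $\sigma_\alpha$ to $\gamma_\alpha$. Hence it is injective and the $\sigma_\alpha$ form a basis of a free group.

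Let $H$ and $Y$ be as in Theorem \ref{criterion}. There is a subfield $k_1\subset k_0$, generated by fewer than $\kappa$ elements, such that
$$
\gamma_h\in\PGL_2(k_1)\quad(h\in H),\qquad\Ram_\xi(y)\subset\P^1(k_1)\quad(y\in Y).
$$
Choose $z\in k_0$ which satisfies no non-trivial equation of degree at most two over $k_1$. This is possible because $|k_1|<\kappa$ if $\kappa$ is uncountable, while $k_1$ is finitely generated otherwise. Choose $v$ with $\rho(\xi)=z$, and let $f(\xi)=\xi-z$.

The points $z_h=\gamma_h^{-1}(z)$ lie outside $\P^1(k_1)$. They are pairwise distinct, since the fixed points of a non-trivial element of $\PGL_2(k_1)$ have degree at most two over $k_1$. This gives conditions $(1)$, $(2)$ and $(3)$ of Lemma \ref{inertia}. Condition $(4)$ holds because $\xi-z$ is a uniformizer of $F$. \endproof

\subsection{The algebraic closure of $\F_p(t)$}

It remains to treat $k_0=\overline\F_p$, for which $\kappa=\aleph_0$ and $\PGL_2(k_0)$ is a torsion group. We take for $C$ a supersingular elliptic curve over $k_0$. Such a curve exists for every $p$, and $D=\End(C)\otimes\Q$ is a quaternion division algebra (\cite{Silverman}, V.3 and V.4).

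Fix a prime $\ell\geq 5$ different from $p$. Let $T$ be the $\ell$-adic Tate module of $C$ and $V=T\otimes_{\Z_\ell}\Q_\ell$, so that $V/T$ is the group of $\ell$-power torsion points of $C(k_0)$. The map $D\otimes\Q_\ell\to\End(V)$ is injective (\opcit III.7.4), hence bijective by dimension. Thus $D$ is dense in $\End(V)$. Let $\|\cdot\|$ be the sup norm of $V$ in a basis of $T$. A vector $e$ with $\|e\|\geq 1$ has order $\|e\|$ in $V/T$.

The next lemma is an instance of the ping-pong argument.

\begin{lem}\label{pingpong} There exist $\beta_1,\beta_2\in D^\times$ and $e_0\in V$ with $\|e_0\|=1$, such that $\|\beta e_0\|=\ell^m$ for every reduced word $\beta$ of length $m$ in $\beta_1,\beta_2$. In particular $\beta_1,\beta_2$ form a basis of a free group.
\end{lem}

\proof Choose five distinct lines $L_0,L_{\pm1},L_{\pm2}$ in $T/\ell T$. For $i=1,2$, let $\cU_i$ be the set of $a\in\GL(V)$ such that, for both signs, $\ell a^{\pm1}$ lies in $\End(T)$ and its reduction modulo $\ell$ has image $L_{\pm i}$ and kernel $L_{\mp i}$. This set is open. It contains the map with matrix ${\rm diag}(\ell^{-1},\ell)$ in a basis of $T$ adapted to $L_i,L_{-i}$. We can thus choose $\beta_i\in D\cap\cU_i$, and we set $\beta_{-i}=\beta_i^{-1}$.

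For $e\neq0$, let $[e]\subset T/\ell T$ be the line spanned by the reduction of a multiple of $e$ of norm one. If $[e]\neq L_{-j}$, then $\|\beta_je\|=\ell\|e\|$ and $[\beta_je]=L_j$. The statement follows by induction on $m$, for any $e_0$ of norm one with $[e_0]=L_0$. \endproof

\begin{prop}\label{supersing} If $k_0=\overline\F_p$, then $K=\Omega=k$ satisfies the hypothesis of Theorem \ref{criterion}.
\end{prop}

\proof Let $\xi\in C(k)\setminus C(k_0)$. Since $C(k)$ is divisible, there are points $\xi_m$, $m\geq1$, with $\xi_1=\xi$ and $m'\xi_{mm'}=\xi_m$. The formula
$$
\iota(\varphi/m)=\varphi(\xi_m),\qquad\varphi\in\End(C),
$$
defines a map of left $\End(C)$-modules $\iota:D\to C(k)$. Isogenies have finite fibers, so $\iota(b)\notin C(k_0)$ for $b\neq0$. Let $F$ be the union of the fields $k_0(\xi_m)$.

For $\beta\in D^\times$, the $k_0$-embeddings $k_0(\xi_m)\to F$ which send $\xi_m$ to $\iota(\beta/m)$ are compatible. They define an endomorphism $\psi_\beta$ of $F$ such that $\psi_\beta(\iota(b))=\iota(b\beta)$ for all $b\in D$. One has $\psi_1={\rm id}$ and $\psi_\beta\psi_{\beta'}=\psi_{\beta'\beta}$, so $\psi_\beta$ is an automorphism. Extend $\psi_{\beta_1}$ and $\psi_{\beta_2}$ to automorphisms of $k$, and let $\Phi$ be the group which they generate. A reduced word $h$ in these two automorphisms satisfies $h\xi=\iota(\beta_h)$, where $\beta_h$ is the reversed word in $\beta_1,\beta_2$. Since $\iota$ is injective, $\Phi$ is free of rank two. It contains a free group of rank $\aleph_0$, and it is enough to find an isolating pair for $(\Phi,Y)$ for every finite $Y\subset k$.

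All points of $C(k_0)$ are torsion. Choose $N\geq1$ such that $\ell^N$ exceeds the orders of the points of $\Ram_\xi(y)$, $y\in Y$. Define an $\End(C)$-linear map
$$
\chi:D\to V/T\subset C(k_0),\qquad\chi(b)=\ell^{-N}be_0+T.
$$
The places of the fields $k_0(\xi_m)$ attached to the points $\chi(1/m)$ are compatible. They define a valuation of $F$, which we extend to a valuation $v$ of $k$. Reduction commutes with endomorphisms of $C$, so $\rho\circ\iota=\chi$ and $z_h=\chi(\beta_h)$. By Lemma \ref{pingpong}, $z_h$ has order $\ell^{N+|h|}$, where $|h|$ is the length of $h$. This gives conditions $(1)$ and $(2)$ of Lemma \ref{inertia}.

Let $z=\chi(1)$, a point of order $\ell^N>2$, and let $f$ have divisor $(z)+(-z)-2(0)$. Comparing orders gives condition $(3)$. The ramification indices of multiplication by $m$ on $C$ are powers of $p$, and $f(\xi)$ is a uniformizer of $k_0(\xi)$. Thus $v(F^\times)\subset\Z[1/p]\,v(f(\xi))$, and $(4)$ holds for any prime $r\neq p$. \endproof

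\subsection{The classification}

\begin{thm}\label{main} Let $k$ be an algebraically closed field and $X=G/P$ a flag variety. The following conditions are equivalent.\vspace{.05in}

$(1)$~The field $k$ is not algebraic over its prime field.\vspace{.05in}

$(2)$~A free subgroup of $\Gamma(k)$ acts regularly on $X(k)$.\vspace{.05in}

$(3)$~A subgroup of $\Gamma(k)$ acts freely on $X(k)$ with finitely many orbits.\vspace{.05in}

In particular, for $n\geq2$, $\P^n(k)$ has a Singer group if and only if $(1)$ holds.
\end{thm}

\proof By Theorem \ref{criterion} and Propositions \ref{mobius} and \ref{supersing}, $(1)$ implies $(2)$. Clearly $(2)$ implies $(3)$. Since $X(k)$ is infinite, $(3)$ implies $(1)$ by Proposition \ref{negative}. \endproof

\begin{cor}\label{cormain} Let $k$ be algebraically closed and not algebraic over its prime field.\vspace{.05in}

$(1)$~The spherical building of $G$ over $k$ has a group of automorphisms acting regularly on chambers.\vspace{.05in}

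$(2)$~For every $m\geq2$, some group of semilinear bijections of $k^m$ acts regularly on the non-zero vectors.
\end{cor}

\proof For $(1)$ take $P=B$. For $(2)$ take a regular subgroup of $\Gamma(k)$ for $X=\P^{m-1}$, and form its inverse image in $\GL_m(k)\rtimes\Aut(k)$. This group is transitive on the lines of $k^m$, and the stabilizer of a line is the group of scalars. \endproof

\begin{rem}{\rm A group of {\em linear} maps as in Corollary \ref{cormain} $(2)$ does not exist for $m\geq3$, by a theorem of G.~Cherlin, T.~Grundh\"ofer, A.~Nesin and H.~V\"olklein \cite{CGNV}. Note also that a Singer group of $\P^n(\C)$ embeds in $\Aut(\C)$, so that at most two of its elements are continuous.}
\end{rem}

\section{Elementary extensions and real closed fields}\label{sectelem}

In this section we show that no first order property of an infinite field obstructs the existence of Singer groups.

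We use the theorem of Ehrenfeucht and Mostowski in the following form (\cite{EM}, \cf also \cite{CK}, \S 3.3). Let $M_0$ be an infinite structure with Skolem functions, in a language naming all its elements, and let $\Lambda$ be an infinite totally ordered set. Then $M_0$ has an elementary extension $M$ generated by a family $(\theta_\lambda)_{\lambda\in\Lambda}$ of distinct order indiscernibles. Every order preserving bijection of $\Lambda$ extends uniquely to an automorphism of $M$, and every substructure of $M$ is elementary.

\begin{thm}\label{elem} Every infinite field $K_0$ has an elementary extension $K$, of the same cardinality, such that for every flag variety $X$ a free subgroup of $\Gamma(K)$ acts regularly on $X(K)$.
\end{thm}

\proof Let $\kappa=|K_0|$. We expand $K_0$ by constants and Skolem functions, in a language of cardinality $\kappa$. Let $\Phi$ be a free group of rank $\kappa$. Like every free group, it has a left invariant total order. We order $\Lambda=\kappa\times\Phi$ lexicographically, so that left translation in the second factor is a free action of $\Phi$ by order preserving bijections. Let $K$ be the elementary extension generated by indiscernibles $(\theta_\lambda)_{\lambda\in\Lambda}$. Then $|K|=\kappa$ and $\Phi$ acts faithfully on $K$. Since $\Phi$ is free, this action extends to an algebraic closure $\Omega$ of $K$.

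For $J\subset\Lambda$, let $K_J$ be the substructure generated by the $\theta_\lambda$, $\lambda\in J$. It is an elementary subfield of $K$, hence relatively algebraically closed in $K$. Moreover $\theta_\lambda\notin K_{\Lambda\setminus\{\lambda\}}$. Indeed, suppose that $\theta_\lambda$ is the value of a term in $m$ other indiscernibles. In an increasing sequence of $m+2$ indices, either of two consecutive members can play the role of $\lambda$ with respect to the remaining $m$. Two distinct indiscernibles would then be equal. It follows that $\theta_\lambda$ is transcendental over $K_{\Lambda\setminus\{\lambda\}}$.

Let $Y\subset K$ with $|Y|<\kappa$. Then $Y\subset K_J$ for some $J$ with $|J|<\kappa$. Choose $\alpha<\kappa$ which is not the first coordinate of any element of $J$, and set $\lambda=(\alpha,1)$. Let $\tau\in\Aut(\Omega)$ move $\theta_\lambda$ and fix pointwise the algebraic closure of $K_{\Lambda\setminus\{\lambda\}}$. The pair $(\theta_\lambda,\tau)$ satisfies $(a)$ and $(b)$ of Definition \ref{isol} for $(\Phi,Y)$. Any $y\in\Omega$ is algebraic over $K_{J'}$ for some finite $J'$, and $\lambda\in hJ'$ for only finitely many $h\in\Phi$. This gives $(c)$, and Theorem \ref{criterion} applies. \endproof

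\begin{cor}\label{real} In every infinite cardinality there is a real closed field $K$ such that $\P^n(K)$ has a Singer group for all $n\geq2$.
\end{cor}

\proof Apply Theorem \ref{elem} to a real closed field of that cardinality. \endproof

\section{Finitely generated Singer groups}\label{sectfg}

In this section $G=\PGL_{n+1}$ and $X=\P^n$ with $n\geq1$, and $k$ is algebraically closed of countably infinite transcendence degree. We fix one generator, a twisted shift, and construct the others by a back-and-forth argument. Fixing a shift as one generator goes back to T.~McDonough's construction of highly transitive free groups \cite{McD}. Back-and-forth constructions of free actions of free groups on countable structures were given by D.~Evans and T.~Tsankov \cite{ET}. Here we must in addition join distinct orbits without creating fixed points.

\subsection{The twisted shift}

Choose $t_j\in G(k)$, $j\in\Z$, represented by matrices with upper left entry $1$ whose other entries together form a transcendence basis of $k$. For $I\subset\Z$, let $k_I$ be the algebraic closure in $k$ of the field generated by the entries of the $t_j$, $j\in I$. We abbreviate $k_{\Z\setminus\{j\}}$ to $k^{(j)}$. Since $k_I\cap k_J=k_{I\cap J}$, each $x\in X(k)$ has a finite {\em support} $\supp(x)$, the smallest $I$ with $x\in X(k_I)$. All intervals below are intervals of integers.

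A point of $X(k)$ is {\em generic} over a subfield if its coordinates generate an extension of transcendence degree $n$.

\begin{lem}\label{twopoints} Let $a\in G(k^{(j)})$ and $y,y'\in X(k^{(j)})$. Then $at_jy$ is generic over $k^{(j)}$. If $y\neq y'$, a point of $X(k)$ which is algebraic both over $k^{(j)}(at_jy)$ and over $k^{(j)}(at_jy')$ lies in $X(k^{(j)})$.
\end{lem}

\proof The element $at_j$ is a generic point of $G$ over $k^{(j)}$, and $G$ is transitive on $X$ and on ordered pairs of distinct points. Thus $at_jy$ is generic in $X$ and, if $y\neq y'$, the pair $(at_jy,at_jy')$ is generic in $X\times X$. The two fields are then algebraically independent over $k^{(j)}$. \endproof

Choose $\sigma\in\Aut(k)$ with $\sigma(t_j)=t_{j+1}$ for all $j$, and set
$$
g=t_0\sigma,\qquad\text{so that}\quad g^m=t_0t_1\cdots t_{m-1}\sigma^m\quad(m\geq0).
$$
One has $\supp(\sigma^mx)=\supp(x)+m$. For $m\geq0$ it follows that
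\begin{equation}\label{supp1}
j\in\supp(g^mx)\ \Longleftrightarrow\ j-m\in\supp(x)\qquad\text{if}\ j\notin[0,m),
\end{equation}
and, by the first part of Lemma \ref{twopoints}, that
\begin{equation}\label{supp2}
[0,m)\subset\supp(g^mx)\cup(\supp(x)+m).
\end{equation}
These relations show that no $g^m$ with $m>0$ has a fixed point $x$. Indeed, by \eqref{supp1}, $\supp(x)$ could have neither a largest element which is non-negative nor a smallest element which is negative. It would be empty, contrary to \eqref{supp2}.

From now on $I=[-R,R]$ with $R\geq0$. We call a subset of $X(k)$ {\em scattered over} $I$ if its points lie in pairwise distinct $\langle g\rangle$-orbits, none of which meets $X(k_I)$.

\begin{lem}\label{scat1} If $N\geq5R+5$, the set $X(k_{I\cup\{N\}})\setminus X(k_I)$ is scattered over $I$.
\end{lem}

\proof Let $x,x'\in X(k_{I\cup\{N\}})$ with $x'=g^mx$, $m>0$. We must show that both points lie in $X(k_I)$. By \eqref{supp2}, $m\leq4R+4$. By \eqref{supp1}, $N\in\supp(x)$ would give $N+m\in\supp(x')$, and $N\in\supp(x')$ would give $N-m\in\supp(x)$. Neither $N+m$ nor $N-m$ belongs to $I\cup\{N\}$. \endproof

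For $p\in X(k_I)$ and $N\geq4R+3$, let $Z(p,N)$ be the set of points of $X(k)$ which are algebraic over $k_I(g^Np)$, different from $g^Np$, and not in $X(k_I)$.

\begin{lem}\label{scat2} Let $p,q\in X(k_I)$, $N\geq4R+3$ and $N'\geq N+4R+3$. Then $g^Np$ and $g^{N'}q$ are generic over $k_I$. The sets $Z(p,N)$ and $Z(q,N')$ are disjoint and their union is scattered over $I$.
\end{lem}

\proof Let $J=(R,N-R)$, so that $|J|=N-2R-1>2R+1$. For $j\in J$ set $a_j=t_0\cdots t_{j-1}$. Then $k_I\subset k^{(j)}$, and for every $M\geq N$
\begin{equation}\label{shape}
g^Mp=a_jt_jy_M,\qquad y_M=t_{j+1}\cdots t_{M-1}\sigma^M(p)\in X(k^{(j)}).
\end{equation}
Thus $g^Np$ is generic over $k^{(j)}$, and so over $k_I$. The algebraic closure of $k_I(g^Np)$ therefore meets $k^{(j)}$ in $k_I$. Hence every $x\in Z(p,N)$ satisfies
\begin{equation}\label{bounds}
J\subset\supp(x)\subset[-R,N+R].
\end{equation}

We next show that
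\begin{equation}\label{persist}
J+m\subset\supp(g^mx)\qquad\text{for all}\ x\in Z(p,N),\ m\in\Z.
\end{equation}
For $m\geq0$ this follows from \eqref{supp1}. Let $m=-e<0$ and $x''=g^{-e}x$, and suppose that $j-e\notin\supp(x'')$ for some $j\in J$. Since $j$ lies in the support of $x=g^ex''$, \eqref{supp1} forces $j<e$. Then $x=a_jt_jy'$ with $y'=t_{j+1}\cdots t_{e-1}\sigma^e(x'')\in X(k^{(j)})$, and $y'\neq y_N$ because $x\neq g^Np$. As $x$ is algebraic over $k^{(j)}(g^Np)$, Lemma \ref{twopoints} gives $x\in X(k^{(j)})$. This contradicts \eqref{bounds} and proves \eqref{persist}.

Since $|J|>|I|$, \eqref{persist} shows that the orbit of a point of $Z(p,N)$ does not meet $X(k_I)$. Suppose that $x$ and $x'=g^mx$ both lie in $Z(p,N)$, with $m>0$. By \eqref{bounds} and \eqref{persist} one has $m\leq2R+1<|J|$, so there is $j\in J$ with $j-m\in J$. As $j>R+m$, the field $k^{(j)}$ contains $k_{I+m}$ and the entries of $t_0,\dots,t_{m-1}$. The point $\sigma^mx$ is algebraic over $k_{I+m}(\sigma^mg^Np)$, so $x'$ is algebraic over $k^{(j)}(g^{N+m}p)$. It is also algebraic over $k^{(j)}(g^Np)$, and $g^{N+m}p\neq g^Np$. By \eqref{shape} and Lemma \ref{twopoints} we get $x'\in X(k^{(j)})$, contrary to \eqref{bounds}.

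Thus $Z(p,N)$ is scattered over $I$. All of the above applies equally to $(q,N')$. By \eqref{persist}, every point in the orbit of an element of $Z(q,N')$ has a support of size at least $N'-2R-1>N+2R+1$. By \eqref{bounds}, no such point lies in $Z(p,N)$. \endproof

\subsection{Construction of the remaining generators}

\begin{thm}\label{fg} Let $k$ be an algebraically closed field of countably infinite transcendence degree, let $n\geq1$ and $2\leq r\leq\aleph_0$. Then $\PGL_{n+1}(k)\rtimes\Aut(k)$ contains a free group of rank $r$ which acts regularly on $\P^n(k)$.
\end{thm}

\proof By a {\em system} we mean a finite family of pairs $(A_i,\psi_i)$, where $A_i\in G(k)$ and $\psi_i:K_i\to K_i'$ is an isomorphism between algebraically closed subfields of $k$ of finite transcendence degree. It defines injections $f_i=A_i\psi_i:X(K_i)\to X(k)$. Its graph $\cG$ has the $\langle g\rangle$-orbits in $X(k)$ as vertices. For each $i$ and each $x\in X(K_i)$ it has one edge, joining the orbit of $x$ to that of $f_ix$. We call the system {\em admissible} if $\cG$ is a forest; loops and multiple edges count as cycles. The empty system is admissible.

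We describe three ways of enlarging an admissible system. Each time we choose $I=[-R,R]$ so large that $k_I$ contains all $K_i$ and $K_i'$, the coordinates of the $A_i$, and those of any other element given in advance. All existing edges then join orbits meeting $X(k_I)$. The points of a set scattered over $I$ thus represent distinct isolated vertices. We let $N=5R+5$ and $N'=N+4R+3$.\vspace{.05in}

$(1)$~{\em Adding a generator.} Adjoin the pair formed by $t_N$ and the identity of $k_\emptyset$. The new map sends $X(k_\emptyset)$ injectively into the scattered set of Lemma \ref{scat1}. Each new edge ends in a leaf, so the system remains admissible.\vspace{.05in}

$(2)$~{\em Enlarging a domain or a range.} Let $y\in k_I\setminus K_i$. Extend $\psi_i$ to the algebraic closure $L$ of $K_i(y)$ by sending $y$ to a transcendental entry of $t_N$. The field $\psi_i(L)$ is contained in $k_{I\cup\{N\}}$ and meets $k_I$ in $K_i'$. Hence $f_i$ maps $X(L)\setminus X(K_i)\subset X(k_I)$ injectively into the same scattered set, and again each new edge ends in a leaf. To put a given element of $k_I$ in $K_i'$, extend $\psi_i^{-1}$ in this way. The new points of the domain of $f_i$ then lie in the scattered set, and their images lie in $X(k_I)$.\vspace{.05in}

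$(3)$~{\em Joining two components.} Assume that the system is not empty, and let $p,q\in X(k_I)$ have their orbits in different components of $\cG$. Set $p'=g^Np$ and $q'=g^{N'}q$. By Lemma \ref{scat2}, $p'$ and $A_1^{-1}q'$ are generic over $k_I$. We can thus extend $\psi_1$ to an isomorphism from the algebraic closure of $K_1(p')$ to that of $K_1'(A_1^{-1}q')$, in such a way that $f_1p'=q'$. These two fields meet $k_I$ in the former $K_1$ and $K_1'$ respectively. The edge defined by $p'$ joins the orbit of $p$ to that of $q$. Every other new point of the domain of $f_1$ lies in $Z(p,N)$ and has its image in $Z(q,N')$. By Lemma \ref{scat2}, each of the corresponding edges forms a component by itself. The system remains admissible.\vspace{.05in}

Since $k$ is countable, we can perform a sequence of these steps which introduces $r-1$ pairs (countably many if $r=\aleph_0$), puts every element of $k$ in the domain and the range of every $\psi_i$, and connects any two vertices. In the limit the $\psi_i$ are automorphisms of $k$, the $f_i$ belong to $\Gamma(k)$, and $\cG$ is a tree.

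As $\cG$ is connected, the group generated by $g$ and the $f_i$ is transitive on $X(k)$. It remains to see that no non-trivial reduced word in these elements has a fixed point. We know this for the conjugates of powers of $g$. Any other word is conjugate to a reduced word
$$
g^{m_s}f_{i_s}^{\epsilon_s}\cdots g^{m_1}f_{i_1}^{\epsilon_1},\qquad s\geq1,\quad\epsilon_a=\pm1,\quad m_a\in\Z.
$$
A fixed point would determine a closed path of length $s$ in $\cG$. Since $\cG$ is a tree, two consecutive steps of this path would traverse the same edge in opposite directions. This means that, for some $a<s$, one has $i_{a+1}=i_a$ and $\epsilon_{a+1}=-\epsilon_a$, and that $g^{m_a}$ fixes a point. Then $m_a=0$ and the word is not reduced. \endproof

\begin{rem}{\rm For $n\geq2$ the range of $r$ in Theorem \ref{fg} is optimal. The value $r=1$ is excluded by Karzel's theorem on finitely generated commutative Singer groups (\cf \cite{Thas}, \S 3), and uncountable values are excluded because $\P^n(k)$ is countable.}
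\end{rem}

\end{document}
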